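\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Kee}{\mathbb K}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fw}{\mathfrak w}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Lie algebras with almost no subalgebras]{Lie algebras with almost no subalgebras, and classical $r$-matrices in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

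\begin{abstract}
In characteristic $2$, we construct simple Lie algebras of every dimension $2^n-1\geq 7$ all of whose non-zero proper subalgebras are $1$-dimensional. They have a non-degenerate invariant symmetric bilinear form and an invertible derivation, but no non-zero triangular $r$-matrix. In every characteristic $p>0$, we construct an infinite-dimensional simple Lie algebra all of whose proper subalgebras are finite-dimensional. This solves the Lie analog of Schmidt's problem, and shows that the minimal condition on subalgebras does not imply finite dimension. The ground fields of these examples are imperfect. In addition, we determine, over any field of characteristic $2$, which Lie superalgebras have a non-trivial admissible $r$-matrix.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $\Kee$ denotes the ground field and $p$ its characteristic. We do not assume that $\Kee$ is algebraically closed, or even perfect.

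\subsection{$r$-Matrices and subalgebras}
Lie bialgebra structures are usually built from subalgebras. A Manin triple is a pair of complementary isotropic subalgebras, see \cite{D}. A triangular $r$-matrix is the same thing as a subalgebra with a non-degenerate closed alternating form. In particular, any $2$-dimensional subalgebra with basis $x,y$ yields the solution $x\wedge y$ of the classical Yang--Baxter equation (CYBE for short), cf.\ Michaelis \cite{M}.

De Smedt \cite{Sm} proved that every non-abelian finite-dimensional real or complex Lie algebra has a non-trivial coboundary Lie bialgebra structure. Feldvoss \cite{F1,F2} studied the existence of triangular and quasi-triangular structures over algebraically closed fields and over fields of characteristic $0$. Over such fields, every Lie algebra of finite dimension $>3$ has a $2$-dimensional subalgebra.

Benayadi and Bouarroudj \cite{BeBou} developed the theory of Manin triples and $r$-matrices for Lie superalgebras over an arbitrary field of characteristic $2$. They asked which Lie superalgebras have a non-trivial admissible $r$-matrix. They also asked for the structure of Lie (super)algebras with an invertible derivation. Together with a non-degenerate invariant symmetric bilinear form (NIS), such a derivation is their main source of $r$-matrices.

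Over an arbitrary field, these questions lead to a more basic one: \textbf{must a large Lie algebra have any subalgebras besides the obvious ones?}

\subsection{Lie algebras with few subalgebras}
For groups, Schmidt asked whether an infinite non-abelian group can have only finite proper subgroups. Olshanskii showed that it can, see \cite{Ol}. For Lie algebras, there are two long-standing problems of this kind.

(A) Is there a Lie algebra of dimension $>3$ all of whose non-zero proper subalgebras are $1$-dimensional? No such algebra of finite dimension exists over a perfect field of characteristic $\neq 2,3$. For this result and for the problem, see Gein \cite{G} and Bowman, Towers and Varea \cite{BTV}.

(B) Is there an infinite-dimensional Lie algebra all of whose proper subalgebras are finite-dimensional? Equivalently, is there an infinite-dimensional Lie algebra with the minimal condition on subalgebras? See the open questions in the book by Amayo and Stewart \cite{AS}. Stewart \cite{St} proved that, in characteristic $0$, every infinite-dimensional locally finite Lie algebra has an infinite-dimensional abelian subalgebra, and so cannot be an example.

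We know of no earlier example for either problem, over any field.

\subsection{Main results}
We answer both questions in the affirmative. Let $k$ be any field of characteristic $p>0$. Each of the following Lie algebras exists over a suitable extension $\Kee$ of $k$.
\begin{itemize}
\item For $p=2$ and any $n\geq3$, a central simple Lie algebra of dimension $2^n-1$ whose non-zero proper subalgebras are all \textbf{$1$-dimensional} (Theorem \ref{MainFin}).
\item For $p>2$ and any $n\geq 3$, a central simple Lie algebra of dimension $p^n$ whose proper subalgebras all have dimension $\leq p$ (Theorem \ref{MainFin}).
\item For every $p>0$, an \textbf{infinite-dimensional} central simple Lie algebra whose proper subalgebras are all \textbf{finite-dimensional} (Theorem \ref{MainInf}).
\end{itemize}
The algebras of the first series have a NIS and an invertible derivation, and yet they have no non-zero triangular $r$-matrix (\S\ref{SecR}). By contrast, we show that a non-trivial admissible $r$-matrix exists whenever the bracket is non-zero (Proposition \ref{Adm}).

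All our examples consist of the multiples of a single derivation of a field. The finite-dimensional ones are forms of Zassenhaus algebras, and this way of writing them is classical, see Jacobson \cite{J1} and Ree \cite{Re}. We take the derivation to be generic, in the spirit of Amitsur's generic division algebras \cite{Am}. The main new step is Proposition \ref{Subfields}: no multiple of the generic derivation preserves an intermediate field of degree $>p$.\\

\noindent{\bf Notation.} Dimensions are taken over $\Kee$ unless another field is named. For a commutative ring $A$ of characteristic $p$, we denote by $A^p$ the subring of $p$th powers.

\section{Background}

\subsection{Derivations of fields}
Let $E$ be a field of characteristic $p>0$, let $\partial\neq0$ be a derivation of $E$, and let $\Kee:=\Ker\partial$. Then $E^p\subseteq\Kee$.

A \textit{$p$-polynomial} is a polynomial of the form $\sum c_it^{p^i}$. Its roots form an additive group, and they all have the same multiplicity. Conversely, if $S$ is a finite additive subgroup of a field, then $\prod_{\alpha\in S}(t-\alpha)$ is a $p$-polynomial, see \cite{Or}. If $B\in\Kee[t]$ is a $p$-polynomial, then $B(\partial)$ is a derivation. So $\Ker B(\partial)$ is a $\partial$-stable subfield containing $\Kee$.

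The next lemma goes back to \cite{J1}.

\begin{Lemma}[Algebraic derivations]\label{Jac}
\textup{(i)} If $g_0,\dots,g_d\in E$ and $g_d\neq0$, then the kernel of $\sum g_i\partial^i$ has dimension $\leq d$.

\textup{(ii)} Let $\partial$ be algebraic over $\Kee$, with minimal polynomial $P$. Then $P$ is a $p$-polynomial and $\dim E=\deg P$. The operators $\partial^i$, where $0\leq i<\deg P$, form a basis of $\End_\Kee(E)$ over $E$. For any divisor $q\in\Kee[t]$ of $P$, we have $\dim\Ker q(\partial)=\deg q$.
\end{Lemma}

\begin{proof}
(i) Let $T=\sum g_i\partial^i$, and let $T(z)=0$ for some $z\neq0$. The operator $w\mapsto T(zw)$ has the form $T'\circ\partial$, where $T'$ has order $d-1$. The claim follows by induction on $d$.

(ii) By (i), we have $\dim E\leq\deg P$. So $P$ is also the characteristic polynomial of $\partial$, which gives the last claim. By (i) again, the $\partial^i$ with $i<\deg P$ are linearly independent over $E$, and hence form a basis.

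Since $E^p\subseteq\Kee$, we have $\dim E=p^n$ for some $n$, and the $\Kee$-derivations of $E$ form an $n$-dimensional space over $E$. Therefore, $\partial^{p^n}$ is an $E$-linear combination of $\partial,\partial^p,\dots,\partial^{p^{n-1}}$. This relation must coincide with $P(\partial)=0$.
\end{proof}

Every $X=f\partial$ with $f\neq0$ has the same kernel $\Kee$. So the lemma also applies to $X$, and to the restriction of $X$ to any $X$-stable subfield properly containing $\Kee$.

Let $k_0$ be a subfield of $\Kee$, and let $P\in k_0[t]$ be monic of degree $N$. We say that $y\in E$ is a \textit{generic solution} of $P$ over $k_0$ if $P(\partial)y=0$ and the elements $y_j:=\partial^jy$, where $0\leq j<N$, are algebraically independent over $k_0$.

\begin{Lemma}[Generic solutions]\label{Gen}
For a generic solution $y$, the elements $y_0,\dots,y_{N-1}$ are linearly independent over $\Kee$.
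\end{Lemma}

\begin{proof}
Every $\partial^ly$ is a linear form in $y_0,\dots,y_{N-1}$ over $k_0$. So the Wronskian $\det(\partial^{i+j}y)_{0\leq i,j<N}$ is a polynomial in these elements. Its value at $(0,\dots,0,1)$ is $\pm1$, so it is not zero.
\end{proof}

\subsection{The Lie algebras $\fw$ and $\fg$}\label{Witt}
Consider the following Lie algebras over $\Kee$:
\[
\fw:=E\partial,\qquad \fg:=[\fw,\fw].
\]
For any non-zero $X\in\fw$, we have $\fw=EX$ and
\begin{equation}\label{bra}
[uX,vX]=(uX(v)-vX(u))X\quad\text{for all $u,v\in E$}.
\end{equation}
In particular, \textbf{the centralizer of $X$ is $\Kee X$}. If $p=2$, then
\begin{equation}\label{bra2}
[uX,vX]=X(uv)X,\quad\text{and hence}\quad \fg=X(E)X.
\end{equation}

A subalgebra $\fm\subseteq\fw$ containing $X$ has the form $\fm=UX$, where $U\subseteq E$ is an $X$-stable subspace containing $1$. We will always write subalgebras in this way.

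For $p>2$, we use a well-known identity for vector fields on the line, cf.\ \cite{Ra}.

\begin{Lemma}[Multipliers]\label{Mult}
Let $p>2$, and let $\fm=UX$ be a subalgebra of $\fw$ containing $X$. Then $R:=\{g\in E\mid gU\subseteq U\}$ is an $X$-stable subfield, $\Kee\subseteq R\subseteq U$, and
\[
\dim U\leq\dim R+2.
\]
\end{Lemma}

\begin{proof}
Clearly, $R$ is a ring and $\Kee\subseteq R\subseteq U$. It is a field because $E$ is algebraic over $\Kee$. It is $X$-stable because $X(g)u=X(gu)-gX(u)$.

Let $\Wr$ denote the Wronskian with respect to $X$. We claim that
\begin{equation}\label{St3}
\sum_{\sigma\in S_3}\sgn(\sigma)\,[u_{\sigma(1)}X,[u_{\sigma(2)}X,[u_{\sigma(3)}X,zX]]]=-2\Wr(u_1,u_2,u_3)\,zX.
\end{equation}
The coefficient of $X$ on the left is a universal multilinear differential polynomial over $\mathbb Z$. It is alternating in the $u_i$, and each of its monomials contains three differentiations. So it is an integer multiple of $\Wr(u_1,u_2,u_3)z$. Taking $X=d/dx$ over $\mathbb Q$ and $(u_1,u_2,u_3,z)=(1,x,x^2/2,1)$, we find that this integer is $-2$.

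By \eqref{St3}, the Wronskian of any three elements of $U$ lies in $R$. If $u\in U\setminus\Kee$, then
\[
w\longmapsto\Wr(1,u,w)=X(u)X^2(w)-X^2(u)X(w)
\]
maps $U$ into $R$. Its kernel has dimension $\leq2$ by Lemma \ref{Jac}(i).
\end{proof}

\section{Finite-dimensional Lie algebras with almost no subalgebras}\label{SecFin}

\subsection{The construction}
Let $k$ be a field of characteristic $p>0$, and let $n\geq3$. Consider the field of rational functions and the $p$-polynomial
\[
E:=k(a_0,\dots,a_{n-1},\,y_0,\dots,y_{p^n-1}),\qquad P(t):=t^{p^n}+\sum_{0\leq i<n}a_it^{p^i}.
\]
Let $\partial$ be the $k$-derivation of $E$ given by
\[
\partial a_i=0,\qquad \partial y_j=y_{j+1}\ \text{ for $j<p^n-1$},\qquad \partial y_{p^n-1}=-\sum_{0\leq i<n}a_iy_{p^i}.
\]
Set $\Kee:=\Ker\partial$. Then $y_0$ is a generic solution of $P$ over $k(a_0,\dots,a_{n-1})$. The derivation $P(\partial)$ kills all the generators of $E$, so $P(\partial)=0$. By Lemma \ref{Gen}, $P$ is the minimal polynomial of $\partial$. Hence $\dim E=p^n$.

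\begin{Theorem}[The finite-dimensional case]\label{MainFin}
The Lie algebra $\fg=[E\partial,E\partial]$ is central simple over $\Kee$.

\textup{(i)} If $p=2$, then $\dim\fg=2^n-1$, and every non-zero proper subalgebra of $\fg$ is $1$-dimensional.

\textup{(ii)} If $p>2$, then $\dim\fg=p^n$, and every proper subalgebra of $\fg$ has dimension $\leq p$.
\end{Theorem}

For the proof, see \S\ref{ProofFin}. It rests on the following statement.

\begin{Proposition}[No intermediate stable subfields]\label{Subfields}
Let $X\in\fw$ be non-zero, and let $E'$ be an $X$-stable subfield of $E$ containing $\Kee$. Then $\dim E'$ is equal to $1$, $p$ or $p^n$.
\end{Proposition}

The difficulty is that $X$ may depend on the parameters $a_i$ in any way. We will see that, modulo $\fw$, this dependence enters only through $p$th powers. A comparison of degrees then gives a contradiction.

\subsection{A lemma on degrees}
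Let $\tau$ be an indeterminate. For $u=\sum c_j\tau^j\in E[\tau]$, set
\[
\sigma(u):=\sum c_j^p\,\tau^{j+1}.
\]
Let $m:=n-1$, and let
\[
Q:=a_1+a_2\tau+\dots+a_m\tau^{m-1}+\tau^m.
\]

\begin{Lemma}[Technical]\label{Deg}
Let $1\leq\ell\leq m-1$, and let $u_0,\dots,u_{m-\ell}\in E[\tau]$ be such that
\[
\deg_\tau u_i=\ell+i,\qquad u_i\in E^p[\tau]\ \text{ for $i\geq1$},\qquad u_1-\sigma(u_0)\in E.
\]
Then $Q$ is not an $E$-linear combination of the $u_i$.
\end{Lemma}

\begin{proof}
The field $E$ is the fraction field of the polynomial ring
\[
A:=k(a_0,y_0,\dots,y_{p^n-1})[a_1,\dots,a_m].
\]
For $v\in A[\tau]$, let $|v|$ be the largest total degree in $a_1,\dots,a_m$ of a coefficient of $v$.

Suppose that $Q$ is a combination of the $u_i$. We may multiply $u_0$ by any $g\in E^\times$ and $u_1$ by $g^p$. So we may assume that $u_0=\sum_{j\leq\ell}c_j\tau^j$, where the $c_j\in A$ have no common factor.

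Let $\pi$ be the projection of the space of polynomials of degree $\leq m$ in $\tau$ onto the space of polynomials of degree $\leq\ell$, along the span of $u_1,\dots,u_{m-\ell}$. The matrix of $\pi$ has entries in $E^p$. Let $d\in A$ be the least common denominator of their $p$th roots, and set
\[
v_j:=d^p\pi(\tau^j)\quad\text{for $0\leq j\leq m$}.
\]
Then $v_j\in A^p[\tau]$, and no prime of $A$ divides all the $v_j$. Since $\ell\geq1$, we have $v_0=d^p$ and $v_1=d^p\tau$. Set
\begin{equation}\label{v}
v:=d^p\pi(Q)=a_1v_0+\dots+a_mv_{m-1}+v_m.
\end{equation}
Looking at the exponents of the $a_i$ modulo $p$, we see that different summands in \eqref{v} have no monomial in common. Therefore, $v\neq0$ and
\begin{equation}\label{nocancel}
|v|\geq|v_j|\ \text{ for all $j$},\qquad |v|\geq p\deg d+1.
\end{equation}
By assumption, $\pi(Q)$ is proportional to $u_0$. Hence $v=c\,u_0$ for some non-zero $c\in A$.

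\underline{Step 1: $c$ divides $d$.} For $0\leq j<m$, let $\delta_j$ be the partial derivative with respect to $a_{j+1}$. Differentiating \eqref{v}, we get
\begin{equation}\label{dv}
v_j=\delta_j(c)\,u_0+c\,\delta_j(u_0).
\end{equation}
Let $q$ be a prime factor of $c$. If $q^2$ divides $c$, then $q$ divides $v_0,\dots,v_{m-1}$ by \eqref{dv}, and it divides $v_m$ by \eqref{v}. This is impossible, so $c$ is square-free.

Further, since $m\geq2$, Eq.~\eqref{dv} shows that both $v_0=d^p$ and $v_1=d^p\tau$ are scalar multiples of $u_0$ modulo $q$. So they are linearly dependent modulo $q$, and $q$ divides $d$. Thus, $c$ divides $d$. By \eqref{nocancel},
\begin{equation}\label{est1}
p\deg c\leq|v|-1.
\end{equation}

\underline{Step 2: $u_0$ has small degree.} The coefficient of $\tau^{j+1}$ in $u_1$ is $c_j^p$ for $0\leq j\leq\ell$, and $\pi(u_1)=0$. So, for $0\leq j<\ell$, the coefficient of $\tau^{j+1}$ in $v_{\ell+1}$ is $-(d/c_\ell)^pc_j^p$. Besides, $v_0=(d/c_\ell)^pc_\ell^p$. All these elements lie in $A$, and the $c_j$ have no common factor. Hence $(d/c_\ell)^p\in A$, and \eqref{nocancel} gives
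\begin{equation}\label{est2}
p\,|u_0|\leq\max(|v_0|,|v_{\ell+1}|)\leq|v|.
\end{equation}

Adding \eqref{est1} and \eqref{est2}, we obtain
\[
p\,|v|=p\deg c+p\,|u_0|\leq2|v|-1.
\]
This is impossible, since $p\geq2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Subfields}]
For $u=\sum c_j\tau^j\in\Kee[\tau]$, set $\partial_u:=\sum c_j\partial^{p^{j+1}}$. This is a derivation commuting with $\partial$, and $(\partial_u)^p=\partial_{\sigma(u)}$. In this notation, the relation $P(\partial)=0$ reads
\begin{equation}\label{PQ}
\partial_Q+a_0\partial=0.
\end{equation}
We have $[\partial_u,\fw]\subseteq\fw$, and $(h\partial)^p\equiv h^p\partial^p\pmod\fw$ by Hochschild's formula. So Jacobson's formula for the $p$th power of a sum gives
\begin{equation}\label{power}
(\partial_u+h\partial)^p\equiv\partial_{\sigma(u)+h^p}\pmod\fw\qquad\text{for all $u\in\Kee[\tau]$ and $h\in E$}.
\end{equation}
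By induction, for every $i\geq1$, we have $X^{p^i}\equiv\partial_u\pmod\fw$ for some $u\in\Kee[\tau]$ of degree $i-1$.

Suppose that $\dim E'=p^{\ell+1}$, where $1\leq\ell\leq m-1$. Let $B$ and $P_X$ be the minimal polynomials of $X$ on $E'$ and on $E$, respectively. By Lemma \ref{Jac}, they are $p$-polynomials over $\Kee$ of degrees $p^{\ell+1}$ and $p^{m+1}$. Subtracting from $P_X$ suitable multiples of the powers $B^{p^i}$, we obtain a $p$-polynomial of degree $<\deg B$ that annihilates $X$ on $E'$. It must be zero, so
\begin{equation}\label{factor}
P_X=\sum_{0\leq i\leq m-\ell}\lambda_iB^{p^i},\quad\text{where $\lambda_i\in\Kee$ and $\lambda_{m-\ell}=1$}.
\end{equation}

Write $B(X)=\partial_{u_0}+h_0\partial$, where $u_0\in\Kee[\tau]$ has degree $\ell$. By \eqref{power},
\[
B(X)^{p^i}=\partial_{u_i}+h_i\partial,\quad\text{where $h_i\in E$ and $u_{i+1}:=\sigma(u_i)+h_i^p$}.
\]
These polynomials $u_i$ satisfy the hypotheses of Lemma \ref{Deg}.

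Set $u:=\sum\lambda_iu_i$, a polynomial of degree $m$. By \eqref{factor}, we have $\partial_u\in\fw$. The derivations $\partial,\partial^p,\dots,\partial^{p^m}$ are linearly independent over $E$. Comparing with \eqref{PQ}, we see that $u$ is a non-zero multiple of $Q$. This contradicts Lemma \ref{Deg}.
\end{proof}

\subsection{Proof of Theorem \ref{MainFin}}\label{ProofFin}
(i) Let $p=2$. By \eqref{bra2}, we have $\dim\fg=2^n-1$. Let $\fm=UX$ be a subalgebra of $\fg$ of dimension $\geq2$ containing $X$. Then
\begin{equation}\label{U}
1\in U\subseteq X(E),\qquad X(uv)\in U\ \text{ for all $u,v\in U$}.
\end{equation}
We have to show that $U=X(E)$.

Let $P_X$ be the minimal polynomial of $X$, and let $\Gamma\subset\overline\Kee$ be the group of its roots. Since $1\in X(E)\cap\Ker X$, the polynomial $P_X$ is divisible by $t^2$. It is not divisible by $t^4$. Otherwise, $\Ker X^4$ would be an $X$-stable subfield of dimension $4$, contrary to Proposition \ref{Subfields}. Thus, $P_X(t)=\Psi(t^2)$, where $\Psi$ is separable, and $|\Gamma|=2^{n-1}$.

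Decompose $O:=E\otimes_\Kee\overline\Kee$ into generalized eigenspaces of $X$:
\[
O=\bigoplus_{\alpha\in\Gamma}O_\alpha,\qquad O_\alpha O_\beta\subseteq O_{\alpha+\beta}.
\]
Each $O_\alpha$ is a single Jordan block of size $2$. Let $e_\alpha\in O_\alpha$ be an eigenvector, with $e_0=1$. The ideal $e_\alpha O$ is $X$-stable. By Lemma \ref{Jac}(ii), it is then stable under all linear operators on $O$. So $e_\alpha$ is invertible.

The space $\overline U:=U\otimes_\Kee\overline\Kee$ is the direct sum of the spaces $U_\alpha:=\overline U\cap O_\alpha$. By \eqref{U}, we have $U_0=\overline\Kee\cdot1$. If $\alpha\neq\beta$, then $X$ is invertible on $O_{\alpha+\beta}$ and preserves $U_{\alpha+\beta}$. So \eqref{U} implies that
\begin{equation}\label{mult}
U_\alpha U_\beta\subseteq U_{\alpha+\beta}\quad\text{for all $\alpha\neq\beta$}.
\end{equation}
Therefore, the set $S:=\{\alpha\mid U_\alpha\neq0\}=\{\alpha\mid e_\alpha\in\overline U\}$ is a subgroup of $\Gamma$. It is non-zero because $\dim U\geq2$.

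The set $S$ is stable under the automorphisms of $\overline\Kee$ over $\Kee$, and the squares of its elements are separable over $\Kee$. Hence
\[
B(t):=\prod_{\alpha\in S}(t^2-\alpha^2)
\]
is a $2$-polynomial over $\Kee$ that divides $P_X$. So $\Ker B(X)$ is an $X$-stable subfield of dimension $2|S|\geq4$. By Proposition \ref{Subfields}, we get $S=\Gamma$.

Suppose that all the $U_\alpha$ are lines. Then $\overline U$ is the span of all eigenvectors of $X$, and this span is closed under multiplication. So $U$ is an $X$-stable subfield of dimension $2^{n-1}$, again contrary to Proposition \ref{Subfields}.

Thus, $U_\alpha=O_\alpha$ for some $\alpha\neq0$. For any $\gamma\neq0$, Eq.~\eqref{mult} gives
\[
U_\gamma\supseteq O_\alpha e_{\alpha+\gamma}=O_\gamma.
\]
Hence $\dim U=2^n-1$, and $\fm=\fg$.

(ii) Let $p>2$. Let $\fm=UX$ be a proper subalgebra of $\fw$ containing $X$, and let $R$ be as in Lemma \ref{Mult}. Since $R\subseteq U\neq E$, Proposition \ref{Subfields} shows that $\dim R$ is $1$ or $p$. In the first case, $\dim U\leq3\leq p$. In the second case, $\dim U$ is a multiple of $p$ not exceeding $p+2$, so it is equal to $p$. Finally, $\fg$ contains the space $[X,\fw]$, of dimension $p^n-1>p$. So $\fg=\fw$.

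It remains to show, for any $p$, that $\fg$ is central simple. An ideal containing an element $X\neq0$ contains $[X,\fg]$, which has codimension $1$ in $\fg$. By what we have proved, this ideal is $\fg$. An element of the centroid maps every $X$ into its centralizer $\Kee X$, and so it is a scalar. \qed

\section{An infinite-dimensional Lie algebra whose proper subalgebras are finite-dimensional}\label{SecInf}

\subsection{The construction}
Let $k$ be a field of characteristic $p>0$, and let $a_1,a_2,\dots$ be indeterminates. Define monic $p$-polynomials $P_N$ of degree $p^N$ by setting
\[
P_0(t):=t,\qquad P_{N+1}:=P_N^p-a_{N+1}P_N.
\]
Take further indeterminates $y_{N,j}$, where $N\geq1$ and $0\leq j<p^N$. Set
\[
k_N:=k(a_i,\,y_{i,j}\mid i\leq N),\qquad E:=\bigcup_{N\geq1}k_N.
\]
Let $\partial$ be the $k$-derivation of $E$ determined by the conditions
\[
\partial a_N=0,\qquad\partial y_{N,j}=y_{N,j+1}\ \text{ for $j<p^N-1$},\qquad P_N(\partial)\,y_{N,0}=0.
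\]
Every $k_N$ is $\partial$-stable. As before, let $\Kee:=\Ker\partial$.

\begin{Theorem}[The infinite-dimensional case]\label{MainInf}
The Lie algebra $\fg=[E\partial,E\partial]$ is infinite-dimensional and central simple over $\Kee$. Every proper subalgebra of $\fg$ is finite-dimensional.
\end{Theorem}

Consider the derivations $Y_N:=P_N(\partial)$ and the subfields $E_N:=\Ker Y_N$. Since $P_i$ divides $P_N$ for $i\leq N$, we have $k_N\subseteq E_N\subseteq E_{N+1}$. In particular, $E=\bigcup E_N$. By Lemmas \ref{Gen} and \ref{Jac},
\[
\dim E_N=p^N.
\]
Since $Y_{N+1}=Y_N(Y_N^{p-1}-a_{N+1})$, we have
\begin{equation}\label{split}
E_{N+1}=E_N\oplus C_N,\quad\text{where $C_N:=\Ker(Y_N^{p-1}-a_{N+1})$}.
\end{equation}
The operator $Y_N$ is $E_N$-linear. So $C_N$ is a vector space over $E_N$, and $\dim C_N=(p-1)p^N$.

\begin{Lemma}[Irreducibility of $C_N$]\label{Irr}
Let $X=f\partial$, where $0\neq f\in k_N$. Then $Y_N$ is a polynomial in $X$ over $\Kee$, and $C_N$ is an irreducible $\Kee[X]$-module.
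\end{Lemma}

\begin{proof}
The operators $X^i$ and $\partial^i$ are related by an invertible triangular matrix over $k_N$. Therefore,
\[
Y_N=\sum_{0\leq i\leq p^N}g_iX^i,\quad\text{where $g_i\in k_N$ and $g_{p^N}\neq0$}.
\]
The derivation $Y_N$ commutes with $\partial$ and kills $f$, so it commutes with $X$. This means that $\sum X(g_i)X^i=0$. Since $\dim E=\infty$, Lemma \ref{Jac}(i) shows that all the $g_i$ lie in $\Kee$. Thus, $Y_N=\Psi(X)$, where $\Psi$ has degree $p^N$ and coefficients in $\Kee\cap k_N$.

It follows that $C_N$ is $X$-stable, and that $X$ is annihilated on $C_N$ by the polynomial
\[
\Phi(t):=\Psi(t)^{p-1}-a_{N+1}.
\]
This polynomial has degree $1$ in $a_{N+1}$, with leading coefficient $-1$. So it is irreducible in $k_N[t,a_{N+1}]$, and hence in $k_N(a_{N+1})[t]$ by Gauss's lemma. It remains irreducible over the purely transcendental extension $E$ of $k_N(a_{N+1})$, and therefore over $\Kee$. Since $\deg\Phi=\dim C_N$, the module $C_N$ is irreducible.
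\end{proof}

\begin{Corollary}[Infinite-dimensional stable subspaces]\label{Stable}
Let $X\in\fw$ be non-zero. Every infinite-dimensional $X$-stable subspace $U\subseteq E$ contains $C_N$ for infinitely many $N$.
\end{Corollary}

\begin{proof}
Write $X=f\partial$. Then $f\in k_N$ for all large $N$. For infinitely many of these $N$, the space $U$ contains an element $u\in E_{N+1}\setminus E_N$. By \eqref{split} and Lemma \ref{Irr}, the element $Y_N^{p-1}(u)$ is non-zero and lies in $U\cap C_N$. So $C_N\subseteq U$.
\end{proof}

\subsection{Proof of Theorem \ref{MainInf}}
Let $\fm=UX$ be an infinite-dimensional subalgebra of $\fw$ containing $X$. We claim that $\fm\supseteq\fg$.

\underline{The case $p>2$.} The $X$-stable subfield $R\subseteq U$ of Lemma \ref{Mult} is infinite-dimensional. By Corollary \ref{Stable}, it contains $C_N$ for infinitely many $N$. Every element of $E_N$ is a ratio of two elements of $C_N$. Hence $R=E$ and $\fm=\fw$.

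\underline{The case $p=2$.} By Corollary \ref{Stable}, the space $U$ contains $C_N$ for infinitely many $N$. For such an $N$, take a non-zero $z\in C_N$. Then $z^2\in\Kee^\times$, and \eqref{bra2} gives
\[
[zX,gzX]=z^2X(g)X\quad\text{for all $g\in E_N$}.
\]
So $X(E_N)\subseteq U$ for infinitely many $N$. Hence $\fm\supseteq X(E)X=\fg$, and the claim is proved.

The centralizer of any non-zero $X\in\fw$ is a line. So $\fg\supseteq[X,\fw]$ is infinite-dimensional, and so is every non-zero ideal of $\fg$. By the claim, every such ideal is $\fg$. The centroid is $\Kee$ by the argument of \S\ref{ProofFin}. \qed

\begin{Corollary}[The minimal condition]
In every positive characteristic, there is an infinite-dimensional locally finite Lie algebra that satisfies the minimal condition on subalgebras and has no abelian subalgebra of dimension $2$.
\end{Corollary}

\begin{proof}
The algebra $\fg$ lies in the union of the finite-dimensional subalgebras $E_N\partial$. The other properties have been established above.
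\end{proof}

\section{NIS, invertible derivations and $r$-matrices in characteristic $2$}\label{SecR}

In this section, $p=2$.

\subsection{A NIS and an invertible derivation}
Let $\fg$ be the algebra of Theorem \ref{MainFin} or of Theorem \ref{MainInf}. By \eqref{bra2}, we may identify $\fg$ with $\partial(E)$, with the bracket $[f,g]=\partial(fg)$.

The polynomials $P$ and $P_N$ have non-zero linear terms. So $E=\Kee\oplus\fg$, and $\partial$ restricts to an invertible operator $\Delta$ on $\fg$. Let $\int\colon E\to\Kee$ be the projection along $\fg$.

\begin{Proposition}[NIS and derivation]\label{NIS}
The formula $\mathscr B(f,g):=\int f\,\Delta^{-1}(g)$ defines a NIS on $\fg$. The map $\Delta$ is an invertible $\mathscr B$-symmetric derivation of $\fg$.
\end{Proposition}

\begin{proof}
The form $\int fg$ is non-degenerate on the field $E$. The orthogonal complement of $1$ is $\fg$, and $\int1=1$. So this form, and hence $\mathscr B$, is non-degenerate on $\fg$.

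The form $\mathscr B$ is symmetric because $\int\partial\bigl(\Delta^{-1}(f)\,\Delta^{-1}(g)\bigr)=0$. For $f,g,h\in\fg$, we have $\Delta^{-1}([f,g])=fg-\int fg$. Therefore, $\mathscr B(h,[f,g])=\int fgh$, which proves the invariance.

Finally, $\Delta([f,g])=\partial(\partial(f)g+f\partial(g))=[\Delta(f),g]+[f,\Delta(g)]$, and the expression $\mathscr B(f,\Delta(g))=\int fg$ is symmetric in $f$ and $g$.
\end{proof}

\subsection{Symmetric $r$-matrices}
Let $\fh$ be a finite-dimensional Lie algebra. We view a symmetric tensor $r\in\fh\otimes\fh$ as a linear map $R\colon\fh^*\to\fh$. The tensor $r$ solves the CYBE if and only if
\begin{equation}\label{CYBE}
f([Rg,Rh])+g([Rh,Rf])+h([Rf,Rg])=0\quad\text{for all $f,g,h\in\fh^*$}.
\end{equation}
Following \cite{F1,BeBou}, we call a solution \textit{triangular} if it is a sum of tensors of the form $x\otimes y+y\otimes x$.

\begin{Theorem}[Absence of triangular $r$-matrices]\label{NoTri}
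Let $\fg$ be the simple Lie algebra of dimension $2^n-1$ from Theorem \ref{MainFin}.

\textup{(i)} Every symmetric solution of the CYBE on $\fg$ is either non-degenerate or of the form $c\,x\otimes x$, where $c\in\Kee$ and $x\in\fg$. Solutions of both kinds exist.

\textup{(ii)} The only triangular solution of the CYBE on $\fg$ is $r=0$.
\end{Theorem}

\begin{proof}
(i) Taking $f\in\Ker R$ in \eqref{CYBE}, we see that $\IM R=(\Ker R)^\perp$ is a subalgebra. So the rank of $R$ is $0$, $1$ or $2^n-1$. Every tensor $c\,x\otimes x$ satisfies \eqref{CYBE}.

The non-degenerate form $\omega(f,g):=\int fg$ on $\fg$ is closed, since
\[
\partial(fg)h+\partial(gh)f+\partial(hf)g=2\,\partial(fgh)=0.
\]
So its inverse is a non-degenerate solution.

(ii) A triangular solution is an alternating form on $\fg^*$, so its rank is even. By (i), the rank is $0$.
\end{proof}

\subsection{Admissible $r$-matrices on Lie superalgebras}
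Let $\fh=\fh_\ev\oplus\fh_\od$ be a finite-dimensional Lie superalgebra with squaring $s$, so that $\ad_{s(x)}=\ad_x^2$ for odd $x$. An even symmetric solution $r$ of the CYBE defines a bracket on $\fh^*$, and a squaring on $\fh^*_\od$, by the formulas
\[
[f,h]=h\circ\ad_{Rf}+f\circ\ad_{Rh},\qquad s(f)=f\circ\ad_{Rf}.
\]
It is \textit{admissible} if $[s(f),h]=[f,[f,h]]$ for all $f\in\fh_\od^*$ and $h\in\fh^*$, see \cite[\S3.4]{BeBou}. An $r$-matrix is \textit{non-trivial} if its cobracket $x\mapsto x\cdot r$ is not zero.

The next statement answers the existence question of \cite{BeBou}. For Lie algebras over an algebraically closed field, it is due to Feldvoss \cite{F1}.

\begin{Proposition}[Existence of admissible $r$-matrices]\label{Adm}
Over any field of characteristic $2$, the Lie superalgebra $\fh$ has a non-trivial admissible $r$-matrix if and only if its bracket is not identically zero.
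\end{Proposition}

\begin{proof}
If the bracket is zero, then $x\cdot r=0$ for all $x$ and $r$.

Conversely, consider $r=a\otimes a$, where $a$ is homogeneous. This is an even solution of the CYBE, and it is non-trivial if and only if $[\fh,a]\not\subseteq\Kee a$. Write $f':=f\circ\ad_a$, so that $f'(a)=0$. We have
\[
[f,h]=f(a)h'+h(a)f',\qquad s(f)=f(a)f'.
\]
It follows that
\[
[s(f),h]+[f,[f,h]]=f(a)^2\,h\circ\ad_a^2.
\]
So $r$ is admissible if $a$ is even, or if $a$ is odd and $s(a)$ is central.

If $[\fh,a]\not\subseteq\Kee a$ for some even $a$, we are done. Otherwise, $[\fh_\od,\fh_\ev]=0$ by parity, and $[a,b]\in\Kee a\cap\Kee b=0$ for linearly independent even $a$ and $b$. So $\fh_\ev$ is central. Since the bracket is not zero, there are odd $a$ and $x$ with $[x,a]\neq0$. Then $s(a)$ is central, and the even element $[x,a]$ does not lie in $\Kee a$.
\end{proof}

\section{Conclusion and outlook}

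(1) Problem (A) has a positive answer in characteristic $2$, in every dimension $2^n-1\geq 7$. For $p>2$, the algebras $\fw$ always contain $2$-dimensional subalgebras: for $u\notin\Kee$ and $X:=\partial(u)^{-1}\partial$, we have $[X,uX]=X$.

{\bf Open problem:} Does problem (A) have a positive answer over some field of odd characteristic?

(2) Problem (B) has a positive answer in every positive characteristic. Our examples are locally finite, and their ground fields are imperfect. We have not constructed an infinite-dimensional Lie algebra with only $1$-dimensional proper subalgebras. Such an algebra would be generated by two elements, so it could not be locally finite.

{\bf Open problems:} (i) Does such an algebra exist? (ii) Does problem (B) have a positive answer over a perfect field, or in characteristic $0$?

(3) In characteristic $2$, non-trivial admissible $r$-matrices exist as soon as the bracket is non-zero. Triangular ones behave quite differently: they fail to exist on simple Lie algebras of arbitrarily large dimension, even in the presence of a NIS and an invertible derivation.

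{\bf Open problem:} Describe all finite-dimensional Lie algebras in characteristic $2$ that have no non-zero triangular $r$-matrix.

(4) In characteristic $0$, a finite-dimensional Lie algebra with an invertible derivation is nilpotent, see \cite{J2}. This is known to fail in positive characteristic, see \cite{BKK}. Theorem \ref{MainFin} and Proposition \ref{NIS} show how far it fails for $p=2$. A Lie algebra with a NIS and an invertible derivation can be arbitrarily large while any two linearly independent elements generate it. Hence, over an arbitrary field, the structure theory asked for in \cite{BeBou} cannot proceed by induction on subalgebras.

\end{document}
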